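\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\rs}{\mathbb{P}^1}
\newcommand{\ratd}{\mathrm{Rat}_d}
\newcommand{\polyd}{\mathrm{Poly}_d}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\julia}{\mathcal{J}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\title{Summability condition and Lebesgue density for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a rational map whose critical points are all summable or attracted
is a Lebesgue density point of hyperbolic maps if its Fatou set is not empty, and
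of Collet-Eckmann maps otherwise. This removes the assumptions of exponential
growth, slow recurrence and constant critical multiplicities from theorems of
Aspenberg and of Aspenberg, Bylund and Cui. It is the complex counterpart of a
theorem of Gao and Shen. The proof starts from the quadratic differential that
Levin and Astorg attach to a summable orbit.
\end{abstract}

\maketitle

\section{Introduction and statement of the main theorems}

Summable maps are rational maps with some expansion along their critical orbits,
but with no prescribed rate of growth or of recurrence. Below, all distances and
derivatives are measured in the spherical metric.

\begin{defi}
Let $f$ be a rational map of degree $d\geq 2$, and let $c$ be a critical point.
\begin{itemize}
\item The point $c$ is \emph{attracted} if its orbit converges to an attracting or
superattracting cycle.
\item The point $c$ is \emph{summable} if $\sum_{n\geq 0}|Df^n(f(c))|^{-1}<\infty$.
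\end{itemize}
The map $f$ is \emph{summable} if each critical point is attracted or summable.
\end{defi}

The map $f$ is hyperbolic if all its critical points are attracted. It is
Collet-Eckmann if it is not hyperbolic and $|Df^n(f(c))|$ grows exponentially for
every critical point $c$ that is not attracted. Maps of both kinds are summable,
and there are other summable maps, such as the quadratic Fibonacci polynomial
\cite{LM}.

One expects Lebesgue almost every element of the space $\ratd$ of degree $d$
rational maps to be hyperbolic or Collet-Eckmann. The local form of this problem is
to describe the typical small perturbation of a given non-hyperbolic map $f$. The
answer should depend on whether the Julia set $\julia(f)$ is the whole sphere.

When $\julia(f)=\rs$, the first result is the construction by Rees \cite{Rees} of
sets of ergodic maps of positive measure. Aspenberg \cite{Asp13} obtained
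Collet-Eckmann maps near postcritically finite ones (see also \cite{AGMV}). He later
proved that a \emph{slowly recurrent} Collet-Eckmann map with simple critical points
is a density point of Collet-Eckmann maps \cite{Asp21}. Slow recurrence means that
the critical orbits approach the critical set at most subexponentially fast. When
$\julia(f)\neq\rs$, Aspenberg, Bylund and Cui \cite{ABC} proved that a slowly
recurrent Collet-Eckmann map is a density point of hyperbolic maps, among the maps
with the same critical multiplicities. They dispensed with slow recurrence in the
family $z^d+c$ \cite{ABC2}. To our knowledge, the problem has remained open for
general Collet-Eckmann maps, and a fortiori for summable maps. For interval maps,
Gao and Shen \cite{GS} showed that summability suffices to be a density point of
Collet-Eckmann parameters in a transversal family.

Our main result solves the problem for all summable rational maps. We write $\polyd$
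for the space of polynomials of degree $d$.

\begin{theoA}
Let $f\in\ratd$ be summable.
\begin{itemize}
\item If $\julia(f)\neq\rs$, then $f$ is a Lebesgue density point of hyperbolic maps
in $\ratd$. If $f$ is a polynomial, this also holds in $\polyd$.
\item If $\julia(f)=\rs$, then $f$ is a Lebesgue density point in $\ratd$ of
Collet-Eckmann maps whose Julia set is $\rs$.
\end{itemize}
\end{theoA}

Multiple critical points are allowed, and they may split under perturbation.
Flexible Latt\`es maps are not excluded either. From Theorem A we deduce the expected
dichotomy within the class of summable maps.

\begin{theoB}
Lebesgue almost every summable map in $\ratd$ is either hyperbolic, or Collet-Eckmann
with Julia set $\rs$. Lebesgue almost every summable map in $\polyd$ is hyperbolic.
\end{theoB}

Let us explain where summability enters. A tangent vector $\dot f\in T_f\ratd$ is a
holomorphic section of $f^*T\rs$.

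\begin{defi}\label{def:L}
For a summable critical point $c$ with critical value $v$, let
$$L_c(\dot f)=\dot f(c)+\sum_{k\geq 1}Df^k(v)^{-1}\cdot\dot f(f^{k-1}(v))\in T_v\rs .$$
\end{defi}

This is the limit of the ratio between the parameter derivative and the dynamical
derivative along the orbit of $v$. Astorg \cite{Ast}, building on Levin \cite{Lev},
Makienko, Avila and Epstein, studies $L_c$ as follows. A covector at $v$ is pushed
forward along the orbit, and the resulting series converges. Its sum is the $\dbar$ of
an integrable quadratic differential $q$, and $L_c$ is represented by $q-f_*q$. The
non-vanishing of $L_c$ thus becomes a question of infinitesimal rigidity.

We take this idea as our starting point. The theorems of \cite{Ast,Lev} exclude
flexible Latt\`es maps and make an assumption on line fields or on the postcritical
set, so we prove the statement we need. We then show that the series in
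Definition~\ref{def:L} keeps converging, to almost the same value, for most nearby
maps. This lets us transfer estimates from the dynamical plane to the parameter space
at every time. The conclusion of Theorem~A in fact holds in any holomorphic family
through $f$ on whose tangent space no $L_c$ vanishes identically.

The second part of the argument follows the scheme devised for interval maps by
Benedicks and Carleson \cite{BC}, Tsujii \cite{Tsu}, Shen \cite{Shen} and Gao and
Shen \cite{GS}. From them we borrow distortion sums, critical neighborhoods matched to
the size of the perturbation, and the comparison of all returns with the essential
ones. Lemma~\ref{lem:f} uses the shrinking neighborhoods of Przytycki \cite{Prz}, and
is close to results of Rivera-Letelier \cite{RL}. We prove all these estimates in the
form needed here.

\subsection*{Outline}
Section \ref{sec:dist} sets up the notation and a distortion lemma. Sections
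\ref{sec:exp} and \ref{sec:ret} study the orbits of maps close to $f$, first outside
a small critical neighborhood and then through their returns to it. Section
\ref{sec:trans} shows that $L_c\neq0$. Theorems A and B are proved in sections
\ref{sec:A} and \ref{sec:B}.

\section{Distortion along orbits}\label{sec:dist}

Theorem A is clear for hyperbolic maps, so we fix a summable map $f$ that is not
hyperbolic. Let $\ccal\subset\julia(f)$ be its set of summable critical points, and
$\vcal=f(\ccal)$. Let $\ell_c$ be the local degree at $c\in\ccal$, and put
$$\ell=\max\ell_c,\qquad \gamma=\frac1{2\ell},\qquad
\alpha_k=\min_{v\in\vcal}|Df^k(v)|.$$
Then $\sum\alpha_k^{-1}<\infty$. The letter $C$ and the symbols $\lesssim$, $\asymp$,
$O(\cdot)$ refer to constants depending only on $f$. The orbits of $\vcal$ contain no
critical point, so for $v\in\vcal$ and $c\in\ccal$,
\begin{equation}\label{eq:close}
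|f^k(v)-c|\leq R\ \Longrightarrow\ |Df^k(v)|\gtrsim\alpha_{k+1}R^{1-\ell_c},
\text{ and $k$ is large if $R$ is small.}
\end{equation}

All maps $g,\tilde g$ below are close to $f$, and $\|g-\tilde g\|$ is their uniform
distance. Let $s_g(x)$ be the distance from $x$ to the critical set of $g$. The
function $|Dg|$ is the product of the chordal distances to the critical points, times
a positive smooth function with uniform bounds. Together with Cauchy's estimate, this
gives
\begin{equation}\label{eq:lip}
\Big|\log\frac{|Dg(y)|}{|Dg(x)|}\Big|\lesssim\frac{|x-y|}{s_g(x)}
\ \text{ if } |x-y|\leq\frac{s_g(x)}2,\qquad
\big||Dg(x)|-|D\tilde g(x)|\big|\lesssim\|g-\tilde g\|.
\end{equation}

\begin{defi}
For an orbit $x_k=g^k(x_0)$, let $a_k=|Dg^k(x_0)|$ and $s_k=s_g(x_k)$. Its
\emph{distortion sum} is $A_n=\sum_{k<n}a_k/s_k$, with $A_n=\infty$ once the orbit has
met a critical point.
\end{defi}

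\begin{lem}\label{lem:bind}
There is $\tau_0>0$ with the following property. Let $(x_k)$ and $(\tilde x_k)$ be
orbits of $g$ and $\tilde g$. Assume that
$$|x_0-\tilde x_0|+\|g-\tilde g\|\sum_{k=1}^n a_k^{-1}\leq\theta
\quad\text{and}\quad\theta A_n\leq\tau_0.$$
\begin{itemize}
\item[$i)$] For $k\leq n$, we have $|x_k-\tilde x_k|\leq2\theta a_k$ and
$1/2\leq\tilde a_k/a_k\leq2$.
\item[$ii)$] For $k<n$, we have $1/4\leq\tilde s_k/s_k\leq4$. If $\tilde g=g$, then
$\sum_{k<n}|\log(\tilde s_k/s_k)|\leq1$.
\item[$iii)$] For every $1$-Lipschitz function $\varphi\geq0$,
$$\sum_{k\leq n}\frac{\tilde a_k}{\varphi(\tilde x_k)}\geq
\frac16\min\Big(\frac1\theta,\ \sum_{k\leq n}\frac{a_k}{\varphi(x_k)}\Big).$$
\end{itemize}
\end{lem}

\begin{proof}
Let $k<n$, and assume $|x_j-\tilde x_j|\leq2\theta a_j$ for all $j\leq k$. By
\eqref{eq:lip}, for these $j$,
$$|x_{j+1}-\tilde x_{j+1}|\leq e^{C\theta a_j/s_j}|Dg(x_j)|\,|x_j-\tilde x_j|
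+\|g-\tilde g\|.$$
Hence $|x_{k+1}-\tilde x_{k+1}|\leq e^{C\tau_0}\theta a_{k+1}\leq 2\theta a_{k+1}$.
Moreover $\|g-\tilde g\|\leq\theta a_{k+1}\lesssim(\theta a_k/s_k)|Dg(x_k)|$, so
$|D\tilde g(\tilde x_k)|/|Dg(x_k)|=1+O(\theta a_k/s_k)$. This proves $i)$.

In particular, $\|g-\tilde g\|$ is much smaller than $|Dg(x_k)|$ and
$|D\tilde g(\tilde x_k)|$. By \eqref{eq:lip}, $\tilde g$ has no critical point in
$B(x_k,s_k/2)$ and $g$ has none in $B(\tilde x_k,\tilde s_k/2)$. Since $s_g$ is
$1$-Lipschitz, $ii)$ follows. Finally, $iii)$ follows from
$\varphi(\tilde x_k)\leq\varphi(x_k)+2\theta a_k$.
\end{proof}

Fix an open set $T$ containing the attracting cycles and the attracted critical points
of $f$, such that $\overline T$ lies in the attracting basins and
$f(\overline T)\subset T$. It is empty if $\julia(f)=\rs$. For $g$ close to $f$, we
have $g(T)\subset T$ and every point of $T$ is attracted. Fix also small disjoint disks
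$U_c$ around the points $c\in\ccal$, away from $T$.

\begin{defi}
For small $\rho>0$, let $w_\rho=\rho^{1/\ell_c}$ on $U_c$ and $w_\rho=0$ elsewhere.
The \emph{critical neighborhood} of $g$ at level $\rho$ is
$V(\rho)=\{x: s_g(x)<w_\rho(x)\}$.
\end{defi}

The function $\max(s_g,w_\rho)$ is $1$-Lipschitz, and
$|Dg|\gtrsim s_g^{\ell_c-1}$ on $U_c$. Now assume $\|g-f\|\leq\rho$. The critical
points of $g$ in $U_c$ are then at distance
$O(\rho^{1/(\ell_c-1)})=o(\rho^{1/\ell_c})$ from $c$. Therefore:
\begin{itemize}
\item $\max(s_g,w_\rho)\asymp\max(s_f,w_\rho)$ outside $T$;
\item $|Dg|\asymp s_g^{\ell_c-1}$ on $U_c\setminus V(\rho)$;
\item $g(V(2\rho))$ lies within distance $C_0\rho$ of $\vcal$, for a constant $C_0$
that we now fix.
\end{itemize}

\section{Expansion outside the critical neighborhoods}\label{sec:exp}

\begin{lem}\label{lem:f}
The following properties hold.
\begin{itemize}
\item[$i)$] The Fatou set of $f$ is the union of its attracting basins.
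\item[$ii)$] For every $\rho$ there are $C_\rho,\chi_\rho>0$ and a neighborhood of $f$
in which $a_n\geq C_\rho^{-1}e^{\chi_\rho n}$ whenever
$x_0,\dots,x_{n-1}\notin V(\rho)\cup T$.
\item[$iii)$] Let $K>0$ and let $\rho$ be small enough. If an orbit of $f$ starts
within $C_0\rho$ of $\vcal$, with $x_0,\dots,x_{n-1}\notin V(\rho/2)$ and
$x_n\in V(4\rho)$, then $a_n\geq Kw_\rho(x_n)/\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\beta_k>0$ with $\sum\beta_k\leq1$ and
$\beta_k\min(\alpha_k,\alpha_{k+1})\to\infty$. Let $R$ be small, and let $y_0$ be
within $R$ of $\julia(f)$. Let $y_1,\dots,y_n$ be a backward orbit of $y_0$ without
critical points, and $\phi_k$ the branch of $f^{-k}$ sending $y_0$ to $y_k$. The disk
$B(y_0,3R)$ misses one of two given cycles of period at least two. So the $\phi_k$
omit two points at a definite distance, and Koebe's estimates hold in the spherical
metric.

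Suppose that $\phi_n$ does not extend to $B(y_0,2R)$. Let
$R_k=R(3-\sum_{j<k}\beta_j)$, and let $k<n$ be the first index such that $\phi_{k+1}$
does not extend to $B(y_0,R_{k+1})$. Its continuation along some radius $[y_0,\zeta]$
of that disk ends at a critical point $c$. Let $v=f(c)$. Since $\zeta=f^k(v)$ is close
to $\julia(f)$, we have $c\in\ccal$. The map $\phi_k$ is univalent on $B(y_0,R_k)$. By
Koebe's growth theorem centered at $\zeta$, the path $\phi_k([y_0,\zeta])$ stays
within $CR/(\beta_k|Df^k(v)|)$ of $v$. Lifting it, we find
$$|f^k(v)-y_0|\leq3R\qquad\text{and}\qquad
y_{k+1}\in V\Big(\frac{CR}{\beta_k|Df^k(v)|}\Big).$$
It follows that, if $y_1,\dots,y_n\notin V(\rho/2)$, then $\phi_n$ extends to
$B(y_0,2R)$ in each of the following cases:
\begin{itemize}
\item[(a)] $R/\rho$ is small enough;
\item[(b)] $|y_0-c'|\leq R=M\rho^{1/\ell_{c'}}$ for some $c'\in\ccal$, where $M\geq 1$
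is given and $\rho$ is small enough.
\end{itemize}
Indeed, in case (b), \eqref{eq:close} bounds the level above by
$CM^\ell\rho/(\beta_k\alpha_{k+1})$, with $k$ large.

Recall that inverse branches of $f^n$ on a disk meeting $\julia(f)$ have only constant
limits as $n\to\infty$. Suppose that $f$ has a cycle of rotation domains, and consider
cycles of invariant curves approaching its boundary. If they stay outside some
$V(\rho)$, apply (a) at a point of such a curve. Otherwise take the largest $\rho$ for
which the curve misses $V(\rho)$, and apply (b) at a point of the curve on
$\partial V(\rho)$. In both cases the inverse branches along the curve are defined on
a disk meeting $\julia(f)$ and accumulate on the identity, which is impossible. A
parabolic basin would contain a critical point that is neither summable nor attracted.
Sullivan's theorem now gives $i)$.

By $i)$, the compact set of points whose $f$-orbit avoids $V(\rho)\cup T$ lies in
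$\julia(f)$. By (a) and the fact just recalled, some iterate of $f$ is expanding on
it. Then $ii)$ follows by compactness.

For $iii)$, let $v\in\vcal$ be the point near $x_0$. Apply (b) with $y_0=x_n$ and $M$
large. If $v\notin\phi_n(B(x_n,R))$, then $C_0\rho\gtrsim R/a_n$, so
$a_n\gtrsim Mw_\rho(x_n)/\rho$. Otherwise, by Koebe's theorem and \eqref{eq:close},
$a_n\asymp|Df^n(v)|\gtrsim\alpha_{n+1}R^{1-\ell_{c'}}$ with $n$ large. Both bounds
suffice.
\end{proof}

We now pass to perturbations whose size is comparable to the level.

\begin{defi}
A \emph{$\rho$-entry} is a piece of orbit $x_0,\dots,x_n$ with
$x_0,\dots,x_{n-1}\notin V(\rho)$ and $x_n\in V(2\rho)$. Its length is $n$.
\end{defi}

An entry never meets $T$, because $T$ is forward invariant.

\begin{prop}\label{prop:entry}
There is $C_1>0$, and for every $K$ there is $\rho_K>0$, such that if
$\|g-f\|\leq\rho\leq\rho_K$, then every $\rho$-entry satisfies:
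\begin{itemize}
\item[$i)$] $A_n\leq C_1a_n/w_\rho(x_n)$;
\item[$ii)$] $a_n\geq Kw_\rho(x_n)/\rho$, provided that $x_0$ is within $C_0\rho$ of
$\vcal$.
\end{itemize}
\end{prop}

\begin{proof}
Write $E(\rho,K)$ for assertion $ii)$. We use a large constant $K_0$ and a small
constant $\rho_0$, chosen in this order.

\subsubsection*{From expansion to distortion}
Consider a $\rho$-entry of length $n$, with $\|g-f\|\leq\rho\leq\rho_0/4$. Assume that
$E(\sigma,K_0)$ holds for all $\sigma\in[\rho,\rho_0]$ and all entries of length less
than $n$. Call \emph{dyadic} the numbers $2^j\rho$ with $j\geq0$, and let $\rho_0'$ be
the dyadic number in $(\rho_0/2,\rho_0]$. A \emph{visit} is a time $k<n$ with
$x_k\in V(\rho_0')$. For a visit, define $r_k\geq\rho$ by $s_k=w_{r_k}(x_k)$. Put
$r_k=1$ for the other times $k<n$, and $r_n=\rho$. Let
$$u_k=r_k^\gamma\,\frac{a_k}{s_k}\quad(k<n),\qquad
u_n=\rho^\gamma\frac{a_n}{w_\rho(x_n)}.$$

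Let $k$ be a visit, and $\sigma$ the dyadic number with $\sigma\leq r_k<2\sigma$. Let
$k'$ be the first later time with $x_{k'}\in V(2\sigma)$. It is a visit or it equals
$n$. We have $a_{k+1}\asymp\sigma a_k/s_k$, and $E(\sigma,K_0)$ applies to
$x_{k+1},\dots,x_{k'}$. Hence
$$\frac{a_k}{s_k}\lesssim\frac1{K_0}\frac{a_{k'}}{w_\sigma(x_{k'})},
\qquad\text{so that}\qquad
u_k\lesssim\frac1{K_0}\Big(\frac{r_{k'}}\sigma\Big)^\gamma u_{k'}.$$
Here $\sigma\geq r_{k'}/2$, and the pair $(k',\sigma)$ determines $k$. So if $K_0$ is
large, the $u_k$ attached to a given $k'$ add up to at most $u_{k'}/2$. The sum of
$u_k$ over all visits is therefore at most $u_n$.

Each maximal block of the remaining times is followed by a time $k'$ that is a visit
or $n$. By Lemma \ref{lem:f} $ii)$, the block contributes at most a constant,
depending on $\rho_0$, times $a_{k'}\leq u_{k'}$. Thus, for some $C_1=C_1(\rho_0)$,
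\begin{equation}\label{eq:weighted}
\sum_{k<n}u_k\leq C_1u_n .
\end{equation}
Since $r_k\geq\rho$, this implies $i)$.

\subsubsection*{From distortion to expansion}
Assume \eqref{eq:weighted}, and $|x_0-v|\leq C_0\rho$ with $v\in\vcal$. Let $M$ be
large, let $\rho$ be small in terms of $M$, and put $\varphi=\max(s_f,w_{M\rho})$. For
all $k\leq n$ we have $a_k/\varphi(x_k)\lesssim(M\rho)^{-\gamma}u_k$. Hence
\begin{equation}\label{eq:upper}
\sum_{k\leq n}\frac{a_k}{\varphi(x_k)}\lesssim
(C_1+1)M^{-\gamma}\frac{a_n}{w_\rho(x_n)}.
\end{equation}

We bound the left side from below by comparing with the $f$-orbit $(v_k)$ of $v$. We
write $a_k(v)$ and $A_k(v)$ for its data. Let
$\theta=(C_0+\sum\alpha_k^{-1})\rho$, and let $m\leq n$ be maximal with
$\theta A_m(v)\leq\tau_0$. We claim that
$$\sum_{k\leq m}a_k(v)/\varphi(v_k)\geq\tau_0/\theta.$$
If $s_f(v_k)<w_{M\rho}(v_k)$ for some $k\leq m$, then by \eqref{eq:close} that term
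alone is $\gtrsim\alpha_{k+1}/(M\rho)$ with $k$ large, and the claim holds. Otherwise
the sum equals $A_{m+1}(v)$. If it were at most $\tau_0/\theta$, we would have $m=n$.
Lemma \ref{lem:bind} $ii)$ would then give $s_f(v_n)\leq4s_n<w_{M\rho}(v_n)$, a
contradiction.

By Lemma \ref{lem:bind} $iii)$, the left side of \eqref{eq:upper} is
$\gtrsim1/\rho$. Since $M$ is arbitrary, the entry satisfies $E(\rho,K)$ as soon as
$\rho$ is less than some $\rho(K,C_1)$.

\subsubsection*{The induction}
Choose $\rho_0$ such that Lemma \ref{lem:f} $iii)$ holds with $K=2K_0$ for all
$\rho\leq\rho_0$. This determines $C_1$ and $\rho_1=\rho(K_0,C_1)\leq\rho_0/4$. If $g$
is close enough to $f$, then $E(\rho,K_0)$ holds for all $\rho\in[\rho_1,\rho_0]$. For
long entries this follows from Lemma \ref{lem:f} $ii)$. For entries of bounded length
it follows from Lemma \ref{lem:f} $iii)$ by continuity.

By induction on the length, the two previous steps give $E(\rho,K_0)$ and
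\eqref{eq:weighted} for all $\rho\in[\|g-f\|,\rho_1]$. The second step then gives
$E(\rho,K)$ for any $K$, once $\rho$ is small enough.
\end{proof}

\begin{lem}\label{lem:hyp}
Let $\|g-f\|\leq\delta$ with $\delta$ small. There are $D,\chi>0$, depending on
$\delta$, such that $A_n\leq Da_n$ and $a_n\geq D^{-1}e^{\chi n}$ whenever
$x_0,\dots,x_{n-1}\notin V(\delta)\cup T$.
\end{lem}

\begin{proof}
At a fixed level, the first inequality holds by Lemma \ref{lem:f} $ii)$. Assume that it
holds at level $2\rho$, where $\rho\geq\delta$. Take an orbit avoiding
$V(\rho)\cup T$, and let $k<n$ be its last time in $V(2\rho)$, if there is one.
Proposition \ref{prop:entry} bounds $A_{k+1}$ by a multiple of $a_{k+1}$. The
assumption bounds both $A_n-A_{k+1}$ and $a_{k+1}$ by a multiple of $a_n$. So the
inequality holds at level $\rho$, and we reach $\delta$ in finitely many steps. It
implies $\sum_{k<n}a_k\lesssim Da_n$ for all such $n$, which forces exponential growth.
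\end{proof}

The next statement shows that summability passes to nearby orbits of nearby maps,
until they return.

\begin{prop}\label{prop:sum}
There is $P>0$, and for every $\eps>0$ there is $m_0$, such that the following holds
for all small enough $\delta$. If $\|g-f\|\leq\delta$, if $x_0$ is within $C_0\delta$
of $\vcal$, and if $x_0,\dots,x_{n-1}\notin V(\delta)\cup T$, then
$$\sum_{k=0}^na_k^{-1}\leq P\qquad\text{and}\qquad\sum_{k=m_0}^na_k^{-1}\leq\eps.$$
\end{prop}

\begin{proof}
Fix $K$ and $\rho_*\leq\rho_K$, and let $g$ be close to $f$ in terms of $\rho_*$. We
consider orbits as in the statement, with $\delta$ replaced by any
$r\in[\|g-f\|,\rho_*]$. Let $v\in\vcal$ be the point near $x_0$.

Let $k_1<n$ be the first time in $V(\rho_*)$. Given $k_i$, let $\sigma_i$ be the
number of the form $2^jr$, $j\geq0$, with
$x_{k_i}\in V(2\sigma_i)\setminus V(\sigma_i)$. Let $k_{i+1}<n$ be the first time in
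$V(\sigma_i)$, if there is one. The $\sigma_i$ are distinct, and $x_0,\dots,x_{k_i}$
is a $\sigma_i$-entry. For $k=k_i$, Proposition \ref{prop:entry} gives
$$a_{k+1}\gtrsim K\qquad\text{and}\qquad a_{k+1}\gtrsim\sigma_iA_{k+1}.$$

Let $\theta=(C_0+\sum\alpha_j^{-1})r$. If $\theta A_{k+1}(v)\leq\tau_0$, then
$a_{k+1}\geq\alpha_{k+1}/2$ by Lemma \ref{lem:bind} $i)$. Otherwise apply
Lemma \ref{lem:bind} $iii)$ with $\varphi=s_f$, at the last time $m$ such that
$\theta A_m(v)\leq\tau_0$. It gives $A_{k+1}\gtrsim1/r$, so
$a_{k+1}\gtrsim\sigma_i/r$. Therefore
$$\sum_ia_{k_i+1}^{-1}\lesssim\sum_{k>k_1}\alpha_k^{-1}
+\sum_{j\geq0}\min(2^{-j},K^{-1}).$$
Since $k_1$ is large when $\rho_*$ is small, this sum is bounded by a number $\eps_*$
that can be made arbitrarily small by the choice of $K$ and $\rho_*$.

First take $\eps_*\leq1/2$. By Lemma \ref{lem:f} $ii)$, the sum of $a_k^{-1}$ up to
time $k_1$ (up to $n$ if there is no $k_1$) is at most a constant, which we call
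$P/2$. The piece of orbit from $k_i+1$ to $k_{i+1}$, or to $n$ for the last $i$, is of
the kind considered, with $r=\sigma_i$. It is shorter than the whole. By induction on
$n$, it contributes at most $P/a_{k_i+1}$. So the total is at most
$P/2+P\eps_*\leq P$.

Now decrease $\rho_*$ and increase $K$ so that $P\eps_*\leq\eps/2$. The times after
$k_1$ contribute at most $\eps/2$. By Lemma \ref{lem:f} $ii)$, so do the times between
$m_0$ and $k_1$ if $m_0$ is large.
\end{proof}

\section{Returns to the critical neighborhood}\label{sec:ret}

In this section $K\geq2$ is given, $\delta$ is small in terms of $K$, and
$\|g-f\|\leq\delta$. We write $w=w_\delta$ and $\hat s=\max(s_g,w)$. All orbits start
within $C_0\delta$ of $\vcal$. Implied constants do not depend on $K$ or $\delta$.

\begin{defi}
A \emph{return} is a time $n$ with $x_n\in V(\delta)$. Its \emph{depth} is
$p_n=\log(w(x_n)/s_n)$, and its \emph{normalized derivative} is
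$b_n=\delta a_n/w(x_n)$. For every $n$, let $G_n$ be the sum of the depths of the
returns $k<n$, and let $B_n=1+\delta A_n$.
\end{defi}

At a return $n$, we have $B_{n+1}=B_n+b_ne^{p_n}$ and
$a_{n+1}\gtrsim b_ne^{-\ell p_n}$. Apply Proposition \ref{prop:entry} with a suitable
multiple of $K$. The first return satisfies $b_n\geq K$ and $B_n\leq1+C_1b_n$, and
consecutive returns $n<n'$ satisfy
\begin{equation}\label{eq:step}
b_{n'}\geq Ke^{-\ell p_n}b_n,\qquad B_{n'}-B_{n+1}\leq C_1b_{n'}.
\end{equation}
Iterating and summing a geometric series, we find at the $j$-th return $n$
\begin{equation}\label{eq:iter}
b_n\geq K^je^{-\ell G_n},\qquad B_n\lesssim e^{(\ell+1)G_n}b_n.
\end{equation}

\begin{defi}
An orbit \emph{reaches the large scale} if $A_n/a_n$ is bounded along a sequence of
times for which $a_n\to\infty$.
\end{defi}

\begin{lem}\label{lem:record}
If an orbit has infinitely many returns $n_1<n_2<\dots$ and if
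$\log b_{n_j}-G_{n_j}-j\to\infty$, then it reaches the large scale.
\end{lem}

\begin{proof}
For infinitely many $j$, this quantity exceeds all its previous values. For such $j$
and all $i<j$, we have $b_{n_i}e^{p_{n_i}}\leq e^{i-j}b_{n_j}$. So
$B_{n_j}\lesssim b_{n_j}$ by \eqref{eq:step}.
\end{proof}

Let $\kappa=1/(32\ell(\ell+2))$. We will propagate the condition
\begin{equation}\tag{$*_n$}
G_n<\infty\quad\text{and}\quad G_n\leq\kappa\log B_n .
\end{equation}

\begin{lem}\label{lem:ce}
Let $K$ be large, and let $n$ be the $j$-th return.
\begin{itemize}
\item[$i)$] If $(*_n)$ holds, then $b_n\geq K^{j/2}$ and $G_n\leq3\kappa\log b_n$. If
$(*_{n+1})$ also holds, then $a_{n+1}\geq b_n^{1/2}$.
\item[$ii)$] If an orbit never enters $T$ and satisfies $(*_k)$ for all $k$, then
$a_k$ grows exponentially and the orbit reaches the large scale.
\end{itemize}
\end{lem}

\begin{proof}
By $(*_n)$ and the second part of \eqref{eq:iter}, $G_n\leq2\kappa\log b_n+O(1)$. With
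the first part of \eqref{eq:iter}, this gives the first two bounds. Since
$B_{n+1}\lesssim e^{(\ell+1)G_{n+1}}b_n$, condition $(*_{n+1})$ gives in the same way
$G_{n+1}\leq3\kappa\log b_n$. Hence $a_{n+1}\gtrsim b_n^{1-3\kappa\ell}$, and $i)$
follows.

If there are finitely many returns, $ii)$ follows from Lemma \ref{lem:hyp}. Otherwise
the orbit reaches the large scale by $i)$ and Lemma \ref{lem:record}. Take a weighted
geometric mean of the lower bounds for $b_{n'}$ given by \eqref{eq:step} and by
Lemma \ref{lem:hyp}. For some $\chi'>0$, we get
$b_{n'}\geq e^{\chi'(n'-n)-\ell p_n}b_n$, and $b_n\geq e^{\chi'n}$ at the first
return. So $b_n\geq e^{\chi'n-\ell G_n}$ at all returns, and $i)$ gives
$a_{n+1}\geq e^{\chi'n/4}$. Lemma \ref{lem:hyp} covers the times between returns.
\end{proof}

The depth of a return cannot be controlled directly by moving the parameter. What can
be controlled is the increase of the distortion sum.

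\begin{defi}
The \emph{jump} at a return $k$ is $h_k=\log(B_{k+1}/B_k)$. Given an integer $h_*$,
let $H_n$ be the sum of the jumps $h_k\geq h_*$ over the returns $k<n$.
\end{defi}

By the \emph{critical orbits} of $g$ we mean the orbits of the critical values $g(c)$,
where $c$ is a critical point of $g$ close to $\ccal$.

\begin{prop}\label{prop:jump}
Let $h_*$ be large, and let $K$ be large in terms of $h_*$. Assume that all critical
orbits of $g$ satisfy $(*_k)$ for all $k<n$. If one of them satisfies $H_n<\infty$ and
$H_n\leq\frac\kappa{32}\log B_n$, then it satisfies $(*_n)$.
\end{prop}

\begin{proof}
All depths before time $n$ are finite, since $H_n$ is. Call a return $k$ \emph{deep}
if $p_k\geq2h_*$, and \emph{shallow} otherwise. We single out \emph{free} returns. The
first return is free. If $k$ is free and shallow, the next return is the next free
return $k^+$.

Let $k<n$ be free and deep, and $p=p_k$. Let $v'$ be the image of a critical point of
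$g$ nearest to $x_k$. We denote the data of its orbit with a prime. Put
$\theta=Cs_k|Dg(x_k)|$, with $C$ large enough that $|x_{k+1}-v'|\leq\theta$. Then
$$\delta/\theta\lesssim e^{\ell p},\qquad\delta a_{k+1}/\theta\asymp b_ke^p.$$
Let $m\leq\infty$ be maximal with $\theta A'_m\leq\tau_0$. The next free return $k^+$
is the first return that is at least $k+1+m$. Let $G^+$ be the total depth of the
returns strictly between $k$ and $\min(k^+,n)$. By Lemma \ref{lem:bind} $ii)$ and the
hypothesis on the orbit of $v'$,
\begin{equation}\label{eq:bound}
G^+\leq\kappa\log(1+\delta\tau_0/\theta)+1\leq\kappa\ell p+O(1)\leq p.
\end{equation}

Assume that $k^+<n$. Then $m+1<n$ and $A'_{m+1}>\tau_0/\theta$. The function
$A\mapsto A(1+\delta A)^{-\kappa}$ is increasing, so $(*_{m+1})$ gives
$$\sum_{i\leq m}\frac{a_i'}{\hat s(x_i')}\geq A'_{m+1}e^{-G'_{m+1}}
\gtrsim\theta^{-1}e^{-\kappa\ell p}.$$
Now apply Lemma \ref{lem:bind} $iii)$ with $\varphi=\hat s$, and apply
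\eqref{eq:iter} to the orbit of $x_{k+1}$. We obtain
$$b_ke^{p-\kappa\ell p}\lesssim\delta\sum_{i=k+1}^{k^+}\frac{a_i}{\hat s(x_i)}
\leq B_{k^+}-B_{k+1}+b_{k^+}\lesssim e^{(\ell+1)G^+}b_{k^+}.$$
By \eqref{eq:bound} and the choice of $\kappa$, if $h_*$ is large this yields
\begin{equation}\label{eq:deep}
b_{k^+}\geq e^{15p/16}b_k,\qquad B_{k^+}-B_{k+1}\leq e^{p/16}b_{k^+}.
\end{equation}

At a free return $k$, put $y_k=B_k/b_k$ and $\Delta_k=\log\max(y_k,Y)$, where
$Y=2C_1+2$. At the first return, $\Delta_k=\log Y$. We compare $\Delta_k$ with
$\Delta_{k^+}$, setting $\Delta_{k^+}=0$ if $k$ is the last free return before $n$.
\begin{itemize}
\item If $k$ is shallow, \eqref{eq:step} gives $y_{k^+}\leq y_k/2+C_1+1$ for $K$
large. So $\Delta_{k^+}\leq\Delta_k$.
\item If $k$ is deep, \eqref{eq:deep} gives $y_{k^+}\leq y_ke^{-15p/16}+2e^{p/16}$.
When $\Delta_k\geq p/2$, it follows that $\Delta_{k^+}\leq\Delta_k-p/4$. When
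$\Delta_k<p/2$, it follows that $\Delta_{k^+}\leq p/4$, and moreover
$h_k=\log(1+e^p/y_k)\geq p/2\geq h_*$.
\end{itemize}
In both deep cases, $p/4+\Delta_{k^+}-\Delta_k$ is at most the contribution of $k$ to
$H_n$. Let $S$ be the total depth of the deep free returns before $n$. Summing, we get
$S/4\leq H_n+\log Y$. Either $S=0$ or $S\geq2h_*\geq8\log Y$, so $S\leq8H_n$. By
\eqref{eq:bound}, the returns that are not free have total depth at most $S$.

Finally, $b_k$ increases along the free returns, and by a factor at least $\sqrt K$
after a shallow one. Since $b_k\leq B_n$, there are at most $2\log B_n/\log K$ shallow
free returns before $n$. Altogether,
$$G_n\leq16H_n+\frac{4h_*}{\log K}\log B_n\leq\kappa\log B_n
\qquad\text{if }\log K\geq8h_*/\kappa.\qedhere$$
\end{proof}

\section{Infinitesimal rigidity and transversality}\label{sec:trans}

We will use the following fact. An invariant line field is called holomorphic on an
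open set if it is given there by $\overline\omega/|\omega|$, for a holomorphic
quadratic differential $\omega$.

\begin{lem}[{\cite[Lemma 3.16]{McM}}]\label{lem:mcm}
If a rational map has an invariant line field that is holomorphic on a non-empty open
subset of its Julia set, then it is a flexible Latt\`es map.
\end{lem}

\begin{prop}\label{prop:trans}
For every $c\in\ccal$, the linear map $L_c$ is not zero on $T_f\ratd$. If $f$ is a
polynomial, it is not zero on $T_f\polyd$.
\end{prop}

\begin{proof}
Assume that $L_c=0$, and let $v=f(c)$.

\subsubsection*{An invariant quadratic differential}
We follow \cite{Ast}. Let $u\neq0$ be a covector at $v$, and
$\mu=\sum_{k\geq0}f_*^ku$. In other words,
$$\langle\mu,X\rangle=\sum_{k\geq0}\big\langle u,Df^k(v)^{-1}X(f^k(v))\big\rangle$$
for every vector field $X$ for which the series converges. By summability, these
include $X$ and $f^*X$ for all continuous $X$. We have
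\begin{equation}\label{eq:mu}
\langle\mu,X\rangle-\langle\mu,f^*X\rangle=\langle u,X(v)\rangle,\qquad
\langle u,\dot f(c)\rangle+\langle\mu,Df^{-1}\dot f\rangle
=\langle u,L_c(\dot f)\rangle=0 .
\end{equation}
The atom of $\mu$ at $v$ is $u$ if $v$ is not periodic. It is $u/(1-\lambda^{-1})$ if
$v$ is periodic with multiplier $\lambda$. So $\mu\neq0$. Taking $\dot f=Df\cdot X$
with $X$ holomorphic, we see that $\mu$ annihilates holomorphic vector fields.

Fix a set $Z$ of three points. Let $q_k$ be the quadratic differential with at most
simple poles, all in $Z\cup\{f^k(v)\}$, such that
$\int q_k\cdot\dbar X=\langle f_*^ku,X\rangle$ for quasiconformal vector fields $X$
vanishing on $Z$. By partial fractions, the spherical density of $|q_k|$ at $x$ is
$\lesssim\alpha_k^{-1}\sum_y|x-y|^{-1}$, where $y$ runs over $Z\cup\{f^k(v)\}$. So
$q=\sum q_k$ is integrable, and the measure $\nu=|q|$ satisfies
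$\nu(B(x,r))\lesssim r$. Moreover, $\int q\cdot\dbar X=\langle\mu,X\rangle$ for all
quasiconformal $X$. In particular $q\neq0$.

Given a smooth $X$, let $Y$ be a quasiconformal vector field with
$\dbar Y=f^*\dbar X$. The section $\dot f=X\circ f-Df\cdot Y$ is holomorphic, and
$\dot f(c)=X(v)$. By \eqref{eq:mu}, $\langle\mu,X\rangle=\langle\mu,Y\rangle$. This
means that $\int(q-f_*q)\cdot\dbar X=0$ for all $X$, so $f_*q=q$.

In the polynomial case, we take $\infty\in Z$ and use only vector fields vanishing at
$\infty$. The sections $\dot f$ above are then tangent to $\polyd$, and again $q\neq0$
and $f_*q=q$.

\subsubsection*{The map is a Latt\`es map}
Equality must hold in $|f_*q|\leq f_*|q|$. So $\nu$ is invariant, and $f^*q/q>0$
holds $\nu$-almost everywhere. By Poincar\'e recurrence and Lemma \ref{lem:f} $i)$,
$\nu$ is carried by $\julia(f)$. Hence $\overline q/|q|$ extends by pullback to an
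invariant line field on $\julia(f)$.

We claim that a set of points of positive $\nu$-measure reach the large scale. If
$\nu(V(\delta))=0$ for some small $\delta$, this follows from Lemma \ref{lem:hyp}.
Otherwise, note that $\nu(V(\delta))\lesssim\delta^{2\gamma}$. So there are
arbitrarily small $\delta$ such that
$$\nu(V(\delta'))\leq(\delta'/\delta)^\gamma\,\nu(V(\delta))
\qquad\text{for all }\delta'\leq\delta.$$
A point of depth larger than $p$ lies in $V(\delta e^{-p})$, so the mean depth on
$V(\delta)$ is at most $1/\gamma$. Apply Birkhoff's theorem to the first return map to
$V(\delta)$. For a positive measure set of $x\in V(\delta)$, the orbit of $f(x)$
satisfies $\lim G_{n_j}/j\leq1/\gamma$. If $\log K>1+(\ell+1)/\gamma$, the claim
follows from \eqref{eq:iter} and Lemma \ref{lem:record}.

Choose a point $x$ that reaches the large scale, and at which the line field is
defined and almost continuous. By Lemma \ref{lem:bind}, iterates of $f$ map arbitrarily
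small disks around $x$ univalently, with bounded distortion, over disks of fixed size.
A subsequence of the rescaled inverse branches converges to a univalent map on a disk.
On that disk, the line field is the pullback of a constant one. So it is holomorphic
there, and the disk lies in $\julia(f)$. By Lemma \ref{lem:mcm}, $f$ is a flexible
Latt\`es map.

\subsubsection*{The Latt\`es case}
Now the orbit of $v$ is finite, so $q$ is meromorphic, with simple poles in that orbit.
The function $f^*q/q$ is meromorphic and positive, hence constant. Every iterated
preimage of a zero of $q$ would then be a zero, so $q$ has no zeros. Let $c'\neq c$ be
another critical point, and let $\eta$ be a meromorphic vector field whose only pole is
a simple pole at $c'$. Then $\dot f=Df\cdot\eta$ is holomorphic and vanishes at $c$, so
$\langle\mu,\eta\rangle=0$ by \eqref{eq:mu}. But by the residue theorem,
$\langle\mu,\eta\rangle$ is a non-zero multiple of the residue of $q\cdot\eta$ at $c'$,
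and that residue is not zero. This is a contradiction.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

We first treat families with one parameter.

\begin{prop}\label{prop:line}
Let $(g_t)$ be a holomorphic family of rational maps with $g_0=f$. Assume that
$\dot f=\partial_tg_t|_{t=0}$ satisfies $L_c(\dot f)\neq0$ for all $c\in\ccal$. If
$\julia(f)\neq\rs$, then $0$ is a density point of the parameters for which $g_t$ is
hyperbolic. If $\julia(f)=\rs$, then $0$ is a density point of the parameters for which
$g_t$ is Collet-Eckmann with Julia set $\rs$.
\end{prop}

\begin{proof}
From now on, implied constants may depend on the family. After rescaling $t$, we may
assume $\|g_t-g_{t'}\|\leq|t-t'|$. For small $t_0\neq0$, let $\dcal=B(t_0,|t_0|/4)$ and
$\delta=2|t_0|$. The punctured disk $0<|t|<r$ is covered by such disks with total area
$O(r^2)$. So it is enough to show that the proportion of bad parameters in $\dcal$
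tends to $0$ with $t_0$. We will choose $h_*$ large, then $K$ large, then $\delta$
small.

On $B(t_0,|t_0|)$ the critical points are holomorphic functions $c_i(t)$. If $c_i(t)$
is close to $c\in\ccal$, Cauchy's estimate gives
\begin{equation}\label{eq:speed}
|\partial_tc_i|\lesssim\delta^{1/(\ell_c-1)-1}=o(\delta^{1/\ell_c-1})
\qquad\text{on }B(t_0,|t_0|/2).
\end{equation}
Fix one such critical point. Let $x_0(t)=g_t(c_i(t))$ and $x_n(t)=g_t^n(x_0(t))$. We
use the notation of section \ref{sec:ret} for this orbit. The chain rule gives
$\partial_tx_n=Dg_t^n(x_0)\cdot\xi_n(t)$, where
$$\xi_n(t)=(\partial_tg_t)(c_i)
+\sum_{k=1}^nDg_t^k(x_0)^{-1}\cdot(\partial_tg_t)(x_{k-1}).$$

Let $\eps=\min_{c\in\ccal}|L_c(\dot f)|/10$. Let $m_0$ be given by
Proposition \ref{prop:sum}, and large enough that
$\sum_{k\geq m_0}\alpha_k^{-1}\leq\eps$. Say that a time $n\geq m_0$ is
\emph{admissible} for $t\in\dcal$ if $\sum_{k=m_0}^na_k(t)^{-1}\leq2\eps$. Its
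\emph{box} is the disk with center $t$ and radius $\tau\delta/B_n(t)$, where $\tau$ is
a small constant.

By Lemma \ref{lem:bind}, for $t'$ in the box and $k\leq n$ we have
$$\tfrac12\leq a_k(t')/a_k(t)\leq2,\qquad B_k(t')\asymp B_k(t).$$
The terms of $\xi_n(t')$ with $k\geq m_0$ thus contribute at most $4\eps$. The others
tend to those of $L_c(\dot f)$ as $\delta\to0$. So $\xi_n(t')$ is within $6\eps$ of
$L_c(\dot f)$, and $|\partial_tx_n|\asymp a_n(t)$ on the box. Since
$A_n\gtrsim a_n$, the image of the box has diameter $O(\tau)$. Apply Cauchy's estimate
to $\log\partial_tx_n$ in a chart. After decreasing $\tau$, we get
\begin{equation}\label{eq:box}
|\partial_tx_n(t')/\partial_tx_n(t)-1|\leq1/10\qquad\text{on the box.}
\end{equation}

A \emph{large jump} of $t$ is an admissible return $n$ with $b_n\geq1$ and
$h_n\geq h_*$. Its \emph{scale} is $\lfloor\log B_n\rfloor$ and its \emph{size} is
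$\lfloor h_n\rfloor$. Call $t\in\dcal$ \emph{exceptional} if it has an infinite large
jump, or if it has large jumps at times $n_1<\dots<n_m$ whose scales $j_i$ and sizes
$z_i$ satisfy
\begin{equation}\label{eq:exc}
\sum_{i=1}^m(z_i+1)>\frac\kappa{32}(j_m+z_m).
\end{equation}

\begin{lem}\label{lem:measure}
The proportion of exceptional parameters in $\dcal$ is bounded by a quantity that is
independent of small $\delta$ and tends to $0$ as $h_*\to\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:measure}]
Let $r_j=\tau\delta e^{-j}/10$, and let $S$ be a disk of radius $r_j$. If $t\in S$ has
a large jump of scale $j$, the corresponding box contains $S$.

Suppose that $t,t'\in S$ have large jumps of scale $j$ at times $n<n'$. Then
$$e^{j+h_*}\leq B_{n+1}(t)\lesssim B_{n+1}(t')\leq B_{n'}(t')\leq e^{j+1},$$
which is false for large $h_*$. So all large jumps of scale $j$ in $S$ occur at one
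time $n$. Let $t$ be a parameter with such a jump, and let $c'\in\ccal$ be the point
near $x_n(t)$.

If $t'\in S$ has such a jump, of size at least $z$, then
$\delta a_n(t')/s_n(t')\gtrsim e^{j+z}$. Hence
$$|x_n(t')-c_{i'}(t')|\lesssim\delta a_n(t)e^{-j-z}$$
for one of the critical points $c_{i'}$ near $c'$. Since $b_n(t)\geq1$, we have
$a_n(t)\geq\delta^{1/\ell_{c'}-1}$. By \eqref{eq:speed} and \eqref{eq:box},
$x_n-c_{i'}$ multiplies distances in $S$ by a factor $\asymp a_n(t)$. So these
parameters $t'$ are covered by $C$ disks of radius $r_{j+z}$. In particular, infinite
large jumps occur only on a null set.

The scales and sizes of successive large jumps satisfy $j_{i+1}\geq j_i+z_i$. A disk of
radius $r_{j_i+z_i}$ is covered by $Ce^{2(j_{i+1}-j_i-z_i)}$ disks of radius
$r_{j_{i+1}}$. By induction, the parameters with prescribed $(j_i,z_i)_{i\leq m}$ form
a proportion at most $\prod_i(Ce^{-2z_i})$ of $\dcal$.

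If \eqref{eq:exc} holds, then $\sum z_i\geq\kappa j_m/64$, so this product is at most
$e^{-\kappa j_m/64}\prod_i(Ce^{-z_i})$. Put $\beta=C\sum_{z\geq h_*}e^{-z}$. Summing
over all sequences, we bound the proportion of finite exceptional jumps by
$$\sum_{j\geq0}\beta(1+\beta)^je^{-\kappa j/64}.$$
This tends to $0$ with $\beta$.
\end{proof}

We resume the proof of Proposition \ref{prop:line}. Let $t\in\dcal$ be exceptional for
none of the critical orbits. We claim that all of them satisfy $(*_n)$ for all $n$.

This is clear for $n=0$. Assume that it holds up to $n$, and consider one critical
orbit. If $n$ is not a return, then $G_{n+1}=G_n$ and there is nothing to prove. If $n$
is a return, Lemma \ref{lem:ce} $i)$ shows that $b_k\geq1$ at all returns $k\leq n$. It
also gives $a_{k+1}\geq K^{j/4}$ when the $j$-th return $k$ is less than $n$. The first
return occurs after time $m_0$ if $\delta$ is small. Applying
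Proposition \ref{prop:sum} between returns, we get
\begin{equation}\label{eq:adm}
\sum_{k=m_0}^na_k^{-1}\leq\eps+P\sum_{j\geq1}K^{-j/4}\leq2\eps .
\end{equation}
So all returns up to $n$ are admissible, and every term of $H_{n+1}$ comes from a large
jump. As $t$ is not exceptional, $H_{n+1}$ is finite and at most
$\frac\kappa{32}\log B_{n+1}$. Proposition \ref{prop:jump} gives $(*_{n+1})$, which
proves the claim.

By Lemma \ref{lem:ce} $ii)$, each critical orbit of $g_t$ either enters $T$, or has
exponentially growing derivative and reaches the large scale. If $\julia(f)=\rs$, then
$T$ is empty. So $g_t$ is Collet-Eckmann without attracting cycles, and its Julia set
is $\rs$ by Lemma \ref{lem:f} $i)$ applied to $g_t$. With Lemma \ref{lem:measure}, this
settles the second case.

Assume now that $\julia(f)\neq\rs$. Let $N_i$ be the closed set of parameters for which
$c_i$ is not attracted, and suppose that our parameter $t$ lies in $N_i$. The orbit
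$x_n(t)$ never enters $T$, so \eqref{eq:adm} holds for all $n$. This orbit lies in
$\julia(g_t)$ and reaches the large scale. By \eqref{eq:box}, there are arbitrarily
small boxes around $t$ that $x_n$ maps, with bounded distortion, over disks of a fixed
radius $R$ centered at $x_n(t)$.

Along a subsequence, $x_n(t)$ converges to a point $y\in\julia(g_t)$. The map $g_t$ has
an attracting cycle, so $B(y,R/2)$ contains a closed disk in its basin. This disk is
also attracted for all parameters close to $t$. A definite proportion of each of these
boxes therefore lies outside $N_i$, and $t$ is not a density point of $N_i$. By
Lebesgue's theorem, such points of $N_i$ form a null set.

The critical points of $g_t$ that are not close to $\ccal$ lie in $T$. So $g_t$ is
hyperbolic for almost every $t\in\dcal$ that is exceptional for no critical orbit. We
conclude by Lemma \ref{lem:measure}.
\end{proof}

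\begin{proof}[Proof of Theorem A]
Take local coordinates centered at $f$ on $\ratd$ or $\polyd$, and let $N$ be the
dimension. By Proposition \ref{prop:trans}, almost every complex line $\Lambda$ through
$f$ satisfies the hypothesis of Proposition \ref{prop:line}. Let $E$ be the Borel set of
maps that do not have the required property. In polar coordinates,
$$\frac{\mathrm{vol}(E\cap B(f,r))}{r^{2N}}\lesssim
\int\frac{\mathrm{area}(E\cap\Lambda\cap B(f,r))}{r^2}\,d\Lambda .$$
The integrand is bounded, and it tends to $0$ with $r$ for almost every $\Lambda$. The
theorem follows by dominated convergence.
\end{proof}

\begin{rem}
This argument applies to any holomorphic family through $f$ on whose tangent space no
$L_c$ vanishes identically. One example is the family of maps with the same critical
multiplicities as $f$, which is the setting of \cite{ABC}. Indeed, the sections
$X\circ f-Df\cdot Y$ used in Proposition \ref{prop:trans} are tangent to it, and
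flexible Latt\`es maps have only simple critical points.
\end{rem}

\section{Proof of Theorem B}\label{sec:B}

\begin{proof}
Let $E_1$ be the closed set of non-hyperbolic maps in $\ratd$ or in $\polyd$. Almost
every point of $E_1$ is a density point of $E_1$. By Theorem A, no summable map with
non-empty Fatou set is such a point. So almost every summable map with non-empty Fatou
set is hyperbolic. This proves the statement on polynomials.

Let $E_2\subset\ratd$ be the Borel set of maps that are not Collet-Eckmann. By
Theorem A, no summable map with Julia set $\rs$ is a density point of $E_2$. So almost
every such map is Collet-Eckmann.
\end{proof}

\begin{thebibliography}{AGMV}

\bibitem[ABC1]{ABC} M. Aspenberg, M. Bylund and W. Cui, \emph{Slowly recurrent
Collet-Eckmann maps with non-empty Fatou set}, arXiv:2207.14046.

\bibitem[ABC2]{ABC2} M. Aspenberg, M. Bylund and W. Cui, \emph{Collet-Eckmann maps in
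the unicritical family}, preprint.

\bibitem[AGMV]{AGMV} M. Astorg, T. Gauthier, N. Mihalache and G. Vigny, \emph{Collet,
Eckmann and the bifurcation measure}, Invent. Math. 217 (2019).

\bibitem[Asp1]{Asp13} M. Aspenberg, \emph{The Collet-Eckmann condition for rational
functions on the Riemann sphere}, Math. Z. 273 (2013).

\bibitem[Asp2]{Asp21} M. Aspenberg, \emph{Slowly recurrent Collet-Eckmann maps on the
Riemann sphere}, arXiv:2103.14432.

\bibitem[Ast]{Ast} M. Astorg, \emph{Summability condition and rigidity for finite type
maps}, arXiv preprint (2016).

\bibitem[BC]{BC} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on
$(-1,1)$}, Ann. of Math. 122 (1985).

\bibitem[GS]{GS} B. Gao and W. Shen, \emph{Summability implies Collet-Eckmann almost
surely}, Ergodic Theory Dynam. Systems 34 (2014).

\bibitem[Lev]{Lev} G. Levin, \emph{Perturbations of weakly expanding critical orbits},
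arXiv:1111.6270.

\bibitem[LM]{LM} M. Lyubich and J. Milnor, \emph{The Fibonacci unimodal map},
J. Amer. Math. Soc. 6 (1993).

\bibitem[McM]{McM} C. McMullen, \emph{Complex dynamics and renormalization},
Ann. of Math. Studies 135, Princeton University Press, 1994.

\bibitem[Prz]{Prz} F. Przytycki, \emph{Iterations of holomorphic Collet-Eckmann maps:
conformal and invariant measures}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[Ree]{Rees} M. Rees, \emph{Positive measure sets of ergodic rational maps},
Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[RL]{RL} J. Rivera-Letelier, \emph{A connecting lemma for rational maps
satisfying a no-growth condition}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem[She]{Shen} W. Shen, \emph{On stochastic stability of non-uniformly expanding
interval maps}, Proc. London Math. Soc. 107 (2013).

\bibitem[Tsu]{Tsu} M. Tsujii, \emph{Positive Lyapunov exponents in families of one
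dimensional dynamical systems}, Invent. Math. 111 (1993).

\end{thebibliography}

\end{document}
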